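\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bd}{bd}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}

\title{On point sets of minimal diameter\\ (about Erd\H{o}s's unit triangle problem)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ points in the plane with mutual distances at least $1$ and with the smallest possible diameter. Erd\H{o}s conjectured that, for large $n$, three of them must form an equilateral triangle of side $1$. We prove this for all $n$ outside a set of density zero. In fact, for every fixed $\tau$ and almost all $n$, every optimal set contains more than $\tau$ such triangles. We show that a set with few triangles can only be held in place by a thin ring along its boundary. The fragility of the hexagonal packing then implies that such rings are optimal for few $n$. The conjecture remains open on the exceptional set.
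\end{abstract}

\maketitle

\noindent Mathematics Subject Classification (MSC2020): 52C15; 52C10, 52C25

\section{Introduction}

How small can the diameter of $n$ points in the plane be, if any two of them are at least a unit apart? The question goes back to Bateman and Erd\H{o}s \cite{BE}. In 1994, {\sc Erd\H{o}s} \cite{Er} made a conjecture on the solutions, now listed as Problem 99 in \cite{Bl}:

\begin{quote}
If $n$ is sufficiently large, then every solution contains the vertices of an equilateral triangle of side $1$.
\end{quote}

\noindent In this note we prove the conjecture for almost all $n$. We do not prove it for all large $n$; Section \ref{sec:ext} describes what is left.

A finite set $X\subset\R^2$ is a \emph{packing set} if its points have mutual distances at least $1$. Three points at mutual distance $1$ form a \emph{unit triangle}.

\begin{problem}
Given $n$, determine
\[
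D(n)=\min\{\diam X : X \text{ is a packing set with } |X|=n\}
\]
and describe the \emph{optimal} sets, which attain the minimum.
\end{problem}

Exact solutions are known for $n\le 8$ (see \cite{BE}, \cite{BF}). For $n=4$ the solution is a square and has no unit triangle. For large $n$, optimal sets look like the hexagonal lattice near most of their points, but Sch\"urmann \cite{Sch02} showed that they are not subsets of it. So approximate unit triangles abound, and the difficulty is to find an exact one.

The closest earlier result is due to Stewart \cite{St}. He proved the conjecture for those large $n$ for which there are only finitely many incongruent optimal sets. A single loose point violates this hypothesis, and to our knowledge it is not known to hold for infinitely many $n$. Our result needs no hypothesis.

\begin{theorem}\label{thm:1}
Let $\tau\ge0$. The integers $n$ for which some optimal $n$-point set contains at most $\tau$ unit triangles form a set of natural density zero.
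\end{theorem}

\section{Optimal sets with few triangles}

Theorem \ref{thm:1} rests on a description of the possible exceptions. In an optimal set with diameter $D$, a pair of points is a \emph{strut} if its distance is $1$ and a \emph{cable} if its distance is $D$. Struts and cables are the \emph{tight pairs}.

\begin{definition}
An optimal $n$-point set is \emph{$\tau$-lean} if it has at most $\tau$ unit triangles and, among all such optimal sets, the smallest number of tight pairs.
\end{definition}

\begin{definition}
Let $F$ be a convex polygon whose sides are struts of $X$. Consecutive sides $p_0p_1,\dots,p_{m-1}p_m$ form a \emph{band} if there is a unit vector $s$ such that all $p_i+s$ belong to $X$, and the rhombi $p_i,p_{i+1},p_{i+1}+s,p_i+s$ lie outside $F$ and have angles strictly between $60\dg$ and $120\dg$.
\end{definition}

\begin{theorem}\label{thm:2}
Fix $\tau$, and let $X$ run through a sequence of $\tau$-lean sets with $n=|X|\to\infty$ and $D=D(n)$. For large $n$ there is a convex polygon $F$, within Hausdorff distance $o(D)$ of a disk of diameter $D$, whose $k$ sides are struts. No point in the interior of $F$ belongs to a tight pair, and one of the following holds:
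\begin{enumerate}
\item[(i)] $X\subset F$ and $0\le \pi D-k=O(1/D)$;
\item[(ii)] all but $O(1)$ sides of $F$ lie in $O(1)$ bands.
\end{enumerate}
The implied constants depend only on $\tau$.
\end{theorem}

Both theorems are proved in the next section. Section \ref{sec:ext} discusses the remaining case, and Section \ref{sec:erdos} collects consequences.

\section{Proofs}

{\bf Idea. }
The starting point is Sch\"urmann's proof that lattice packings are not optimal in large smooth containers \cite{Sch06}. It uses that a hexagonal packing is fragile: once two adjacent disks are removed, the others can be freed from all contacts one after another. We cannot assume that an optimal set is hexagonal, so we apply this rearrangement in many small, nearly hexagonal patches along a curve below the boundary. This detaches the unknown boundary layer, which can then be pushed inwards at the cost of few points ({\bf I} and {\bf II}). Consequently only few $n$ have nearly the same $D(n)$.

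It remains to see that few triangles force the ring of Theorem \ref{thm:2} ({\bf III} to {\bf VI}). Several tools in this part appear in Stewart's paper \cite{St}: the stress inequality and the integration of infinitesimal motions in {\bf III}, the passing of charges along zones and through pentagons in {\bf IV}, and the clustering of long zones in the first step of {\bf V}. We prove the versions we need, since we must allow loose points and large faces. In place of the algebraic case analysis of \cite{St}, we show that the interior would be a single crystal. As in \cite{Sch06}, we then use that a smooth boundary takes every direction, and find a contradiction where it is almost parallel to the crystal.

Throughout, $X$ runs through a sequence of optimal sets with $n\to\infty$. We put $D=D(n)$, $R=D/2$ and $K=\conv X$, and write $B(z,\rho)$ for a closed disk.

\medskip

{\bf I. }
Call $z\in\R^2$ \emph{$(\rho,\delta)$-regular} if there is a hexagonal lattice $\Lambda$ of minimum distance $1$ such that, within $B(z,\rho)$, every point of $X$ is $\delta$-close to $\Lambda$ and every point of $\Lambda$ is $\delta$-close to $X$.

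\begin{proposition}\label{p:shape}
After translations, $K/R$ converges to the unit disk. For fixed $\rho$ and $\delta$, the points of $K$ that are not $(\rho,\delta)$-regular have area $O(D)$.
\end{proposition}

\begin{proof}
A disk of area $n\sqrt3/2$ contains at least $n$ points of some translate of $\Lambda$. Hence
\begin{equation}\label{e:n}
\pi D^2/4\le n\sqrt3/2 .
\end{equation}
The Voronoi cell of $x\in X$, intersected with $B(x,1)$, has area at least $\sqrt3/2$, with equality only for the regular hexagon of inradius $1/2$ (see \cite{FT}). These truncated cells lie in $K+B(0,1)$, whose area is at most $\pi(D+2)^2/4$ by the isodiametric inequality. The first claim follows from Blaschke's selection theorem and the equality case of that inequality.

Moreover, the excess areas of the cells and the uncovered area add up to $O(D)$. By compactness, an irregular point $z$ with $B(z,\rho+5)\subset K$ has an amount at least $c(\rho,\delta)>0$ of this waste in $B(z,\rho+5)$. Integration over $z$ gives the second claim.
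\end{proof}

We call $\bd B(0,R)$ \emph{the circle}. The outer normals of $K$ are radial up to $o(1)$, uniformly. In particular, fix $\varepsilon>0$ and let $x\in K$ lie within $o(D)$ of the circle. If $|v|\le1$ and $v$ has inward radial component at least $2\varepsilon-o(1)$, then $x+v$ lies in $K$ at distance at least $\varepsilon$ from $\bd K$.

\medskip

{\bf II. }
Let $J$ be an arc of polar angles, of length $|J|$, and let $\Sigma$ be its sector. We say that $J$ can be \emph{cleared to depth $\varepsilon$ at cost $m$} if, by deleting at most $m$ points of $X\cap\Sigma$ and moving others, we get a packing set in $K$ that has no point of $\Sigma$ closer than $\varepsilon$ to $\bd K$. Moved points must start and end in $\Sigma$, at distance at least $1$ from its bounding rays. Thus non-overlapping arcs can be cleared simultaneously. Put
\[
N(t)=\max\{m: D(m)\le t\}.
\]
If arcs covering all angles are cleared to depth $\varepsilon$ at total cost $m$, then
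\begin{equation}\label{e:clear}
n-N(D-2\varepsilon)\le m .
\end{equation}

\begin{proposition}\label{p:clear}
There is an absolute constant $C$ with the following property. For each $\rho\ge10$ there is $\varepsilon_\rho>0$ such that, for fixed $\varepsilon\in(0,\varepsilon_\rho]$, every arc $J$ can be cleared to depth $\varepsilon$ at cost $C|J|D/\rho+o(D)$.
\end{proposition}

\begin{proof}
\emph{Loosening a patch.}
Delete two adjacent points of $\Lambda$, with midpoint $z'$. Treat the other points of $\Lambda\cap B(z',\rho)$ in order of increasing distance from $z'$. Each has two adjacent lattice neighbors that are closer to $z'$, and these are already deleted or free of contacts. Its remaining contacts therefore lie in a closed half-plane. A sufficiently small move away from this half-plane frees it and creates no new contact. In the end, for some $\varepsilon_\rho\in(0,1/100)$, every moved point has distance at least $1+11\varepsilon_\rho$ from all other points.

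Now let $z$ be $(\rho+4,\varepsilon_\rho)$-regular, and take $z'$ within distance $1$ of $z$. Replace the points of $X$ that correspond to $\Lambda\cap B(z',\rho)$ by the moved lattice points. This loses two points, and each new point has distance at least $1+10\varepsilon_\rho$ from all others.

\smallskip
\emph{Detaching the boundary layer.}
Let $\Gamma=(1-t/R)\bd K$ with $D^{1/4}\le t\le 2D^{1/4}$. Mark points on $\Gamma\cap\Sigma$ at arc length spacing $2\rho+10$. By Proposition \ref{p:shape} and averaging over $t$ and the first mark, we may assume that only $O(D^{3/4})$ marks are irregular. Loosen a patch at each regular mark that is farther than $\rho+5$ from the bounding rays.

Then delete all points of $\Sigma$ within distance $2$ of $\Gamma$ that were not loosened. On bounded scales $\Gamma$ is almost straight. So this costs an absolutely bounded number of points per patch, and $O(\rho)$ for each other mark. The total cost is at most $C|J|D/\rho+o(D)$.

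\smallskip
\emph{Pushing it inwards.}
Cut $\Sigma$ by $O(D^{1/2})$ rays into sectors of angle at most $D^{-1/2}$. Delete the points of $\Sigma$ outside $\Gamma$ that are within distance $2$ of these rays or of the bounding rays. This costs $O(D^{3/4})$. In each small sector, translate all points outside $\Gamma$ by $2\varepsilon$, inwards and parallel to the middle ray.

Two points could come too close only if they were less than $1+4\varepsilon$ apart and were separated by a ray or by $\Gamma$. The deletions and the loosening exclude this. By the remark at the end of {\bf I}, the arc is cleared.
\end{proof}

\medskip

{\bf III. }
From now on $X$ is $\tau$-lean. Let $E$ be the set of tight pairs and $Y$ the set of points in them. We draw the graph $(Y,E)$ in the projective plane. A strut is drawn as a segment, and a cable as the \emph{complement} of its segment in its line. Struts do not cross, because $X$ is a packing set. Cables run outside $K$, and the lines of two cables meet in $K$, because any two diametral segments meet. So the drawing has no crossings.

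\begin{proposition}\label{p:count}
For large $n$, the faces of the drawing are strictly convex polygons, and
\begin{equation}\label{e:euler}
\sum_f(\deg f-4)\le0 .
\end{equation}
\end{proposition}

\begin{proof}
For $e=\{x,y\}\in E$ and $w:X\to\R^2$, put
\[
L_e(w)=\pm\langle x-y,w(x)-w(y)\rangle,\qquad S_e(w)=\pm|w(x)-w(y)|^2,
\]
with sign $+$ for struts and $-$ for cables. The displacement $w$ respects the constraint of $e$ exactly if $2L_e(w)+S_e(w)\ge0$. A \emph{stress} is a vector $\omega\ge0$ with $\sum\omega_eL_e=0$.

\smallskip
\emph{The stress inequality.}
We claim that every stress $\omega\neq0$ satisfies
\begin{equation}\label{e:stress}
\sum\omega_eS_e(w)\ge0\quad\text{for all }w.
\end{equation}
Suppose first that the lines of the edges with $\omega_e>0$ are concurrent or parallel. Then each line is in equilibrium by itself, so it carries a cable and a straight chain of $D$ struts between its ends. Now \eqref{e:stress} is the Cauchy--Schwarz inequality, and equality forces $w$ to be affine along each chain. We call such a stress \emph{degenerate}.

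Otherwise lift the support of $\omega$ to a graph on the sphere of rays in $\R^3$, with nodes $\pm(x,1)$. Struts join nodes of equal sign and cables join nodes of opposite sign. At each node $v$, equilibrium reads $\sum_{v'}\omega_{vv'}\,v\times v'=0$. Hence there is a continuous function on $\R^3$, linear over each face, whose gradient jumps by $\omega_{vv'}\,v\times v'$ across the edge $vv'$. It is convex, so it is the support function of a polytope whose normal fan is the lifted graph. The polytope is three-dimensional, since $\omega$ is not degenerate.

Let $M$ be the symmetric matrix with off-diagonal entries $-\omega_{vv'}$ and with diagonal determined by $\sum_{v'}M_{vv'}v'=0$. If no node has degree two, $M$ is minus the Hessian of the volume of the polytope with respect to its support parameters. By a theorem of Lov\'asz and Izmestiev (\cite{Lo}, \cite[Theorem 2.4]{Iz}), this matrix has exactly one negative eigenvalue, and its kernel consists of the linear functions of $v$. A node of degree two lies inside an edge of the fan and has $M_{vv}>0$. The Schur complement at this entry is the matrix of the graph with the node suppressed. So the same conclusion holds in general.

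By the Perron--Frobenius theorem, the negative eigenvalue has a positive eigenvector, which is therefore even under $v\mapsto-v$. Hence $M$ is positive semidefinite on odd functions. For the odd function with value $g(x)$ at $(x,1)$, its quadratic form is $2\sum\pm\,\omega_e(g(x)-g(y))^2$. This proves \eqref{e:stress}, with equality only if $w$ is affine on the vertices of the support.

\smallskip
\emph{Rigidity.}
By \eqref{e:stress} and Farkas' lemma, the system $2L(u)+S(z)\ge0$ has a solution $u$ for every $z$. The solution $u(z)$ of least norm is continuous in $z$ and is $O(|z|^2)$, by Hoffman's error bound for linear inequalities \cite{Ho}. Let $w$ satisfy $L(w)\ge0$. For small $t>0$, Brouwer's theorem gives a fixed point
\[
z=tw+u(z)=tw+O(t^2),
\]
and it satisfies $2L(z)+S(z)\ge0$. So $z$ moves $X$ to an optimal set with no new tight pair. As $X$ is lean, $2L(z)+S(z)=0$.

Letting $t\to0$, we see that $L(w)\ge0$ implies $L(w)=0$. By Stiemke's lemma there is a stress $\omega$ that is positive on all of $E$. Then $\sum\omega_eS_e(z)=0$. If $\omega$ were degenerate, every $w$ with $L(w)=0$ would be affine along each chain. This fails for the perpendicular displacement of one inner vertex of degree two. So $\omega$ is not degenerate, and every $w$ with $L(w)=0$ is affine on $Y$. In particular no vertex has degree two, and the faces, being normal cones of a polytope, are strictly convex.

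The edges have at least three directions. Otherwise each line would be in equilibrium by itself and there would be at most two cables, making $\omega$ degenerate. So an affine $w$ with $L(w)=0$ is an infinitesimal isometry, and the forms $L_e$ have rank $2|Y|-3$. They are dependent, whence $|E|\ge2|Y|-2$. Euler's formula in the projective plane gives $\sum_f(\deg f-4)=4|Y|-4-2|E|\le0$.
\end{proof}

\medskip

{\bf IV. }
The bounded faces are convex polygons with unit sides and diagonals longer than $1$. At most $\tau$ of them are triangles. Those of degree four are \emph{rhombi}, with angles strictly between $60\dg$ and $120\dg$.

The other faces are called \emph{outer}. An outer face consists of two unbounded convex pieces. Each piece is bounded by rays of the same two cables and by a path of struts, possibly a single point. If the two cables enclose the angle $\beta$, then
\begin{equation}\label{e:open}
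\deg f-2\ge 2D\sin(\beta/2).
\end{equation}
These angles $\beta$ add up to $\pi$. There are at most $\pi D$ outer faces, since $K$ has perimeter at most $\pi D$. By \eqref{e:euler}, the faces other than rhombi thus have total degree $O(D)$.

An \emph{outer triangle} has one strut and two cables, and $\beta\ge1/D$. The normal of its strut bisects $\beta$. Hence the struts of different outer triangles have directions at least $1/D$ apart.

A \emph{zone} is a maximal sequence of struts in which consecutive ones are opposite sides of a rhombus. Its \emph{length} is the number of its rhombi, possibly $0$. Each step of a zone makes an angle less than $30\dg$ with a fixed normal of its struts. So a zone has length at most $2D$ and has two ends, at faces other than rhombi. There are $O(D)$ zones. Two zones share at most one rhombus, since crossing zones have disjoint double cones of possible steps.

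We need one fact on pentagons. Three consecutive unit sides, with exterior angles $\gamma,\gamma'$ between them, span a chord of squared length
\[
1+8\cos\tfrac{\gamma}{2}\cos\tfrac{\gamma'}{2}\cos\tfrac{\gamma+\gamma'}{2}.
\]
Therefore:
\begin{equation}\label{e:pent}
\begin{gathered}
\text{consecutive exterior angles of a bounded pentagon}\\
\text{have sum at most }180\dg.
\end{gathered}
\end{equation}
Consequently, the inner normal of a side lies between the outer normals of the two sides at the opposite vertex.

\smallskip
\emph{Charges.}
Let $\lambda=\lambda(n)\to0$ with $\lambda D\to\infty$; it will be specified later. Every outer triangle \emph{releases} a charge through its strut. A charge travels along its zone and is \emph{received} by the face at the other end. When a bounded pentagon has received two charges, it releases the one that has passed through more faces (either one in case of a tie). It does so through the side opposite the common vertex of the two receiving sides. A charge that has passed through $\lambda D$ faces is removed and called \emph{lost}.

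By induction, the following holds uniformly:
\begin{equation}\label{e:radial}
\begin{gathered}
\text{a charge stays within $o(D)$ of the circle, and it crosses each strut}\\
\text{along a normal that is radial and inward up to $o(1)$.}
\end{gathered}
\end{equation}
Indeed, consider a charge together with those it has met in pentagons, those they have met, and so on. The release rule ensures that all of them started within distance $O(\lambda D)$ of the current position. By \eqref{e:pent}, the current normal lies between their initial normals, which are radial up to $o(1)$. The two receiving sides of a pentagon have almost the same outer normal, so they are adjacent by the next proof, and the rule is well defined.

For a face $f$ other than a rhombus, define the \emph{surplus}
\[
\sigma(f)=\deg f-4-\#\{\text{charges received}\}+\#\{\text{charges released}\}.
\]
By \eqref{e:euler},
\begin{equation}\label{e:sum}
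\sum\sigma(f)\le\#\{\text{lost charges}\}.
\end{equation}
Always $\sigma\ge-4$, and bounded triangles have $\sigma\ge-2$.

\begin{proposition}\label{p:surplus}
There are absolute constants $\delta_0,C>0$ such that for large $n$:
\begin{enumerate}
\item[(i)] Outer faces have $\sigma\ge0$. One that receives a charge has $\sigma\ge D/2-4$.
\item[(ii)] A bounded face with $k\ge5$ sides and diameter at most $\delta_0D$, receiving $j$ charges, has $\sigma\ge0$. Equality holds only for
\[
(k,j)=(5,1),\ (5,2),\ (6,2),\ (7,3).
\]
If $\sigma>0$, then $k\le C\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let a piece of an outer face receive a charge through a side with outer normal $\nu$. Let $u$ be the direction of the bounding ray at an endpoint $x$ of its path. By convexity, $\langle\nu,u\rangle\le0$. Both vectors are almost radial, so the side has distance at least $(\sqrt2-o(1))R$ from $x$. Hence the first $D/2$ struts of the path receive nothing. Outer faces that receive nothing clearly have $\sigma\ge0$.

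(ii) The receiving sides lie on a boundary path whose outer normals differ by at most an angle $\eta$, which is small if $\delta_0$ is. The other sides span the same chord, so $k-j\ge j\cos\eta$. For $2\le j\le4$ we even have $k-j\ge j+1$. Otherwise the boundary would consist of two almost straight paths of $j$ sides with common ends, and their inner vertices would be too close. All claims follow from these inequalities. For $k=5$ they also show that the path has at most two sides.
\end{proof}

\medskip

{\bf V. }
We now show that one face fills almost the whole disk.

\begin{proposition}\label{p:big}
There is a bounded face $F$ such that $F/R$ converges to the unit disk.
\end{proposition}

\begin{proof}
Suppose that, along a subsequence, all bounded faces scaled by $1/R$ stay a fixed Hausdorff distance from the unit disk. We pass to further subsequences freely.

\smallskip
\emph{Few charges are lost.}
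The \emph{class} of a strut or zone is its direction modulo $60\dg$. Call a rhombus \emph{$\delta$-fat} if its smaller angle exceeds $60\dg+\delta$. Its short diagonal is then far from all distances in $\Lambda$. By Proposition \ref{p:shape}, there are $O(D)$ such rhombi for fixed $\delta$.

Put a mass $1/D$ at $(\text{class},\text{length}/D)$ for each zone, and let $m$ be the weak limit of these measures. Choose $\ell\to0$ with $\ell D\to\infty$, and call a zone \emph{long} if its length exceeds $\ell D$, and \emph{short} otherwise. If $\ell\to0$ slowly enough, the long zones account in the limit for exactly the part of $m$ with positive second coordinate. Let $\mu$ be the distribution of classes in that part.

The measure $\mu$ is purely atomic. To see this, let $(\alpha,l)$ with $l>0$ lie in the support of $m$, and fix $\delta>0$. At least $cD$ zones have class within $\delta$ of $\alpha$ and length at least $lD/2$. One of them contains only $O(1)$ rhombi that are $\delta$-fat. It crosses at least $lD/3$ distinct zones whose classes are within $2\delta$ of $\alpha$. Letting $\delta\to0$, we see that $\alpha$ is one of the countably many atoms of the class marginal of $m$.

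Take $\lambda=\sqrt\ell$. A lost charge that uses only short zones uses a number of zones tending to infinity. Each zone is used at most twice, so there are $o(D)$ such charges. Next, by \eqref{e:radial}, a charge only enters zones whose direction is within $o(1)$ of that of its initial strut, and the initial directions are $1/D$-separated. Choose a finite set of classes carrying almost all of $\mu$, and a neighborhood of it of small measure. Few charges start in this neighborhood, and few long zones lie outside a smaller one. So only $o(D)$ charges enter long zones. Altogether $o(D)$ charges are lost.

\smallskip
\emph{Almost all surpluses vanish.}
Only $O(1)$ bounded faces have diameter above $\delta_0D$. By Proposition \ref{p:surplus}, the negative surpluses therefore add up to $O(1)$ in absolute value. By \eqref{e:sum}, the positive ones add up to $o(D)$.

Suppose a bounded face had diameter at least $cD$. Its scaled limit is neither a point nor the disk, so $c'D$ of its sides are far from the circle and receive nothing. Its surplus would be too large. Hence all bounded faces have diameter $o(D)$. By Proposition \ref{p:surplus}(i), all outer faces have degree $o(D)$ and receive nothing.

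Call a face \emph{neutral} if it is an outer face of degree $3$ or $4$, or one of the four equality cases in Proposition \ref{p:surplus}(ii). Neutral faces lie within $o(D)$ of the circle or outside it. The faces that are neither neutral nor rhombi have total degree $o(D)$.

\smallskip
\emph{The interior is a single crystal.}
Let $g(\gamma)$ be $\cos6\gamma$ or $\sin6\gamma$, viewed as a function of the class. On each rhombus let $A$ be the linear map that multiplies each side vector by the $g$-value of its class. Let $q$ be one of these two values. On other faces put $A=0$ and $q=0$.

Scale by $1/R$ and restrict to a disk $B'=B(0,r)$ with $r<1$. The tangential component of $A$ does not jump between adjacent rhombi. The other faces meeting $B'$ have scaled total perimeter $o(1)$. So $\operatorname{curl}A\to0$ in total variation, and hence in $W^{-1,3/2}(B')$. Off the $\delta$-fat rhombi we have $A-qI=O(\delta)$, so $A-qI\to0$ in $L^{3/2}(B')$. As $\operatorname{curl}(qI)$ is the rotated gradient of $q$, we get $\nabla q\to0$ in $W^{-1,3/2}(B')$. Ne\v{c}as' inequality \cite{Ne} states that
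\[
\|q-\bar q\|_{L^{3/2}(B')}\le C\|\nabla q\|_{W^{-1,3/2}(B')},
\]
where $\bar q$ is the mean. So $q$ converges to a constant.

Thus there is a class $\alpha$ such that all but $o(D^2)$ rhombi have sides of class $\alpha+o(1)$. It follows that $\mu$ is concentrated at $\alpha$.

\smallskip
\emph{A balance law at the boundary.}
An \emph{item} is a neutral bounded face, or a nontrivial path of an outer face of degree $4$. For an item at polar angle $\psi$, turn the plane so that the outward radial direction points up. Traverse the boundary of its face counterclockwise. Record the directions of those struts through which no charge is received or released. In this frame the class $\alpha$ consists of the directions $\theta+60\dg\Z$, where $\theta=\theta(\psi)$ takes every value modulo $60\dg$.

Give each item mass $1/D$, pass to a weak limit, and disintegrate it into probability measures $\Pi_\psi$ on limiting shapes. Every arc of polar angles has positive mass. Indeed, the outer paths along it contain at least $cD$ struts. All but $o(D)$ of them belong to items, or release a charge that ends at a nearby item, and an item keeps at most three charges.

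Apart from $o(D)$ exceptions, a recorded strut either begins a long zone, or is joined by a short zone to another recorded strut. In the second case the two have almost the same $\psi$ and opposite directions. For a set $U$ of directions, let $[U]$ be the number of recorded directions of an item in $U$, minus the number in $U+180\dg$. Then, for almost all $\psi$ with respect to the limit measure,
\begin{equation}\label{e:bal}
\int[U]\,d\Pi_\psi=0\qquad\text{for all Borel sets $U$ disjoint from }\theta+60\dg\Z .
\end{equation}
We fix such a $\psi$ for which $\theta>0$ is sufficiently small, and write $\Pi=\Pi_\psi$.

\smallskip
\emph{The limiting shapes.}
Write $e(\gamma)=e^{i\gamma}$. Receiving sides have direction $180\dg$, and all interior angles of bounded faces are at least $60\dg$. The recorded directions are as follows.

\begin{itemize}
\item[(S)] A single outer strut: $0\dg$.

\item[(V)] An outer path of two struts: $-d$ and $b$, with $0\le b=d\le60\dg$. Here we use that its chord is horizontal and has length at least $1$.

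\item[(T)] $(k,j)=(5,2)$: $\pm60\dg$. For $(k,j)=(7,3)$: $\pm60\dg,0\dg,0\dg$. In both cases the two sides next to the receiving path advance horizontally by at most $1/2$ each, which forces a trapezoid.

\item[(P)] $(k,j)=(5,1)$: $180\dg+a,\,-d,\,b,\,c$ in this order, with $a\le120\dg$, $c\ge60\dg$ and
\begin{equation}\label{e:P}
e(b)+e(c)+e(-d)=e(a)+1 .
\end{equation}

\item[(H)] $(k,j)=(6,2)$: the same, with $e(a)+2$ on the right of \eqref{e:P}.
\end{itemize}
Reflection exchanges $(a,b)$ and $(180\dg-c,d)$.

For (P), \eqref{e:pent} gives $0\le b\le a\le c\le180\dg-d$ and $d\ge0$. If two recorded directions are opposite, then \eqref{e:P} forces the other two to be $\pm60\dg$. We call such a pentagon, and also the pentagon in (T), a \emph{wedge}. In $[U]$ a wedge counts as the pair $\pm60\dg$. Taking absolute values in $1-e(-d)=e(b)+e(c)-e(a)$ gives
\[
4\sin^2\tfrac d2=1-8\sin\tfrac{a-b}2\,\sin\tfrac{c-a}2\,\cos\tfrac{c-b}2 .
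\]
So $d\le60\dg$, and likewise $b\le60\dg$. If $d=60\dg$, then $a=b$ or $a=c$. In either case $b=\min(a,60\dg)$, and $c=60\dg$ if $a\le60\dg$.

For (H), real parts give $60\dg\le c\le a\le120\dg$, and $a=60\dg$ forces $b=d=0$. Place the receiving path on $[0,2]$. If $d\ge60\dg$, the vertex $-e(a)+e(-d)$ has real part at most $1$ and imaginary part at most $-\sqrt3$. It must be within distance $2$ of the point $2$, which forces $d=b=60\dg$. So $d\le60\dg$, and likewise $b\le60\dg$. Also $d\ge0$. Otherwise $(e(b)-1)+(e(-d)-1)$ would have direction in $(90\dg,120\dg]$, whereas it equals $e(a)-e(c)$, which vanishes or has direction in $[150\dg,210\dg]$. Likewise $b\ge0$.

\smallskip
\emph{Three tests.}
First take $U=(-r,r')$ with $0<r\le60\dg-\theta$ and $0<r'\le\theta$. Every item has $[U]\ge0$; for (P) this follows from $b\le a$ and $d\le180\dg-c$. By \eqref{e:bal}, almost every item has $[U]=0$ for a dense set of such $r,r'$. This excludes (S) and the heptagon. It also shows that a pentagon (P) with $b<\theta$ has $a=b$, and one with $d<60\dg-\theta$ has $c=180\dg-d$. So almost every item is a wedge, or has type (V), (P) or (H) with
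\begin{equation}\label{e:bd}
b\ge\theta,\qquad d\ge60\dg-\theta .
\end{equation}

Among the items other than wedges, call those of type (P) with $a\le60\dg$ \emph{relays}, and the others \emph{starters}. Starters of type (P) or (H) have $a>60\dg$. By compactness and the cases $d=60\dg$ above, if $\theta$ is small enough, then
\[
\text{starters have } b\ge59\dg,\qquad\text{relays have } a-b\le1\dg\text{ and } c\le61\dg .
\]

Second, take $U=(r,60\dg]$ with $15\dg<r<45\dg$. Starters and wedges have $[U]\ge1$. A relay has $[U]\ge-1$ if $b\le r<a$, and $[U]\ge0$ otherwise. Averaging \eqref{e:bal} over $r$ yields
\begin{equation}\label{e:t2}
\Pi(\text{starters})+\Pi(\text{wedges})\le\tfrac1{30}\,\Pi(\text{relays}).
\end{equation}

Third, take
\[
U=[-60\dg,\theta-60\dg)\ \cup\ \bigl((60\dg,120\dg)\setminus\{60\dg+\theta\}\bigr).
\]
A relay has no direction in $U+180\dg$. We claim that it has one in $U$. Two unit vectors with a given nonzero sum are determined up to order. So \eqref{e:P} with $c=60\dg$ would give $a=b$, which is a wedge. With $c=60\dg+\theta$ and $d=60\dg-\theta$, it would give $e(b)+e(\theta)=e(a)+1$, hence $a=b$ or $b=0$, contrary to \eqref{e:bd}. Thus $c$ or $-d$ lies in $U$, and relays have $[U]\ge1$. Wedges have $[U]=1$ and starters have $[U]\ge-4$. Hence
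\[
\Pi(\text{relays})\le4\,\Pi(\text{starters}).
\]
Together with \eqref{e:t2}, this gives $\Pi=0$, a contradiction.
\end{proof}

\medskip

{\bf VI. }
We examine the surroundings of the large face.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $F$ be the face of Proposition \ref{p:big}. Being a face, it contains no point of a tight pair in its interior. Choose $W=o(D)$, $W\ge1$, with
\[
B(0,R-W)\subset F\subset K\subset B(0,R+W),
\]
and now run the charges with $\lambda=\sqrt{W/D}$. By \eqref{e:radial}, each face passed brings a charge closer to the origin by at least $1/2$. So no charge is lost.

The other bounded faces are convex and lie in a thin annulus, so they have diameter $o(D)$. Proposition \ref{p:surplus} and \eqref{e:sum} give $\sigma(F)\le2\tau$. Hence all but at most $4+2\tau$ sides of $F$ receive a charge. Outside such a \emph{charged} side lies an outer triangle, a rhombus, or a trapezoidal pentagon as in (T), up to $o(1)$. The exterior angles of $F$ are $o(1)$.

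Suppose that some side of $F$ belongs to an outer triangle. Its ends belong to cables, so within bounded distance $K$ rises only $o(1)$ above $F$. A rhombus or pentagon on the next charged side would rise by at least $\sqrt3/2-o(1)$. So that side belongs to an outer triangle too, and by induction all charged sides do. A point of $X$ outside $F$ would have distance at least $\sqrt3/2$ from $F$; hence $X\subset F$. The outer paths now make up $\bd F$, and all outer faces have bounded degree. Summing \eqref{e:open} gives $k\ge\pi D-O(1/D)$. The perimeter $k$ of $F$ is at most $\pi D$, and (i) follows.

Otherwise every charged side has a rhombus or a pentagon outside. Group consecutive rhombi that share a side into maximal bands. At the common vertex of two charged sides, the angle outside $F$ is $180\dg+o(1)$. The two faces there either share a strut or are separated by an angle of at least $60\dg$. A pentagon occupies $120\dg+o(1)$, so two pentagons are never consecutive.

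If a band is followed by another charged side, then in either case its last rhombus has angle $60\dg+o(1)$ at the last vertex. The same holds at its beginning. The vector $s$ is constant along a band. So $\bd F$ turns by $60\dg-o(1)$ along every band that is not next to an uncharged side. There are thus $O(1)$ bands and $O(1)$ pentagons, which is (ii).
\end{proof}

In case (ii), most of the boundary can be cleared almost for free.

\begin{proposition}\label{p:band}
There is a constant $C_\tau$ such that, in case (ii) of Theorem \ref{thm:2}, for $\rho\ge10$ and all sufficiently small fixed $\varepsilon\le\varepsilon_\rho$,
\[
n-N(D-2\varepsilon)\le C_\tau\,\varepsilon D/\rho+o(D).
\]
\end{proposition}

\begin{proof}
Along a band, let $\varphi$ be the angle between $s$ and the tangent direction of the circle. It changes at unit rate with the polar angle and lies in $[\pi/3,2\pi/3]$ up to $o(1)$. Call a polar angle \emph{good} if it lies over a band, is not within $W/D$ plus a bounded number of sides of its ends, and satisfies
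\[
\pi/3+10\varepsilon\le\varphi\le2\pi/3-10\varepsilon .
\]
The other angles form $O(1)$ arcs of total length $O(\varepsilon)+o(1)$. We clear them by Proposition \ref{p:clear}. By \eqref{e:clear}, it suffices to clear the good arcs at cost $o(D)$.

Cut their sectors by rays into sectors of angle at most $\sqrt{W/D}$. Delete the points outside $F$ within distance $3$ of these rays or of the bounding rays, at cost $O(\sqrt{WD})$. In each small sector let $s'$ be the outward unit vector at angle $\pi/3+\varepsilon$ to the tangent at its middle. Translate all points of the sector outside $F$ by $s'-s$. This vector has length at most $1$, and its inward radial component lies between $4\varepsilon$ and $0.14$.

Only conflicts with points of $F$ need checking. A point $p_i+s$ goes to $p_i+s'$. The vector $s'$ makes angles greater than $\pi/3$ with both sides at $p_i$, so $p_i+s'$ has distance at least $1$ from all vertices of $F$. The other points in $F$ are at least $\sqrt3/2$ away from $\bd F$ and cause no conflict. The rhombi of the band contain no further point of $X$. So every other translated point was at least $\sqrt3-o(1)$ away from $F$, and stays more than $1$ away.

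The translated points end at distance at least $\varepsilon$ from $\bd K$. The points of $F$ in these sectors already have this property, because $K$ contains the rhombi.
\end{proof}

\medskip

{\bf Finish. }
We prove Theorem \ref{thm:1}. Call $n$ \emph{exceptional} if some optimal $n$-point set has at most $\tau$ unit triangles, and choose a $\tau$-lean set for each such $n$. Below, $C$ denotes constants depending only on $\tau$. Fix $\rho\ge10$ and a small $\varepsilon\le\varepsilon_\rho$. By Theorem \ref{thm:2}, \eqref{e:clear} and Propositions \ref{p:clear} and \ref{p:band}, every large exceptional $n$ is of one of two types:
\begin{enumerate}
\item[(i)] $D(n)$ is within $\varepsilon/2$ of $\Z/\pi$, and $n-N(D(n)-2\varepsilon)\le CD(n)/\rho$;
\item[(ii)] $n-N(D(n)-2\varepsilon)\le C\varepsilon D(n)/\rho$.
\end{enumerate}

Consider the $n$ of one type for which $D(n)$ lies in a given interval of length $\varepsilon$, and let $n^*$ be the largest. All of them exceed $N(D(n^*)-2\varepsilon)$. So there are at most $n^*-N(D(n^*)-2\varepsilon)$ of them.

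We count the exceptional $n$ with $D(n)\le T$. For type (i), $\pi T+2$ intervals suffice, each accounting for at most $CT/\rho$ values. For type (ii), $T/\varepsilon+1$ intervals suffice, each accounting for at most $C\varepsilon T/\rho$ values. For large $T$ the total is at most $CT^2/\rho$.

Put $T=D(m)$, so that $T^2=O(m)$ by \eqref{e:n}. We see that the exceptional integers have upper density at most $C/\rho$. Since $\rho$ is arbitrary, their density is zero. \qed

\section{Extensions}\label{sec:ext}

We mention three questions that we have not settled.

\medskip

\emph{All large $n$.}
To prove the full conjecture, it remains to show that the two rings of Theorem \ref{thm:2} are never globally optimal. Small perturbations cannot do this in case (i). For odd $k$, the regular $k$-gon with unit sides has the least diameter among convex $k$-gons of perimeter at least $k$ \cite{Re}. Filled with points that have no contacts, it is a local minimum of the diameter without unit triangles.

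\medskip

\emph{The number of exceptions.}
Our compactness arguments give no rate in Theorem \ref{thm:1}. In case (i) the diameter is almost a multiple of $1/\pi$, which suggests that there are only $O(\sqrt m)$ such exceptions up to $m$.

\medskip

\emph{The number of triangles.}
The proof of Proposition \ref{p:big} has room for errors of size $o(D)$, whereas {\bf VI} needs a bounded number of triangles. Do optimal sets contain at least $c\sqrt n$ unit triangles for almost all $n$?

\section{Erd\H{o}s's conjecture}\label{sec:erdos}

The case $\tau=0$ of Theorem \ref{thm:1} is the conjecture for almost all $n$. A diagonal argument over $\tau$ gives more.

\begin{corollary}
There is a set $A$ of positive integers, of density $1$, such that for $n\in A$ every optimal $n$-point set contains a unit triangle. Moreover, the least number of unit triangles in an optimal $n$-point set tends to infinity as $n\to\infty$ in $A$.
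\end{corollary}

The polygon $F$ of Theorem \ref{thm:2} contains points of $X$ in its interior, by \eqref{e:n}. They can be moved freely by small amounts, which produces infinitely many incongruent optimal sets. So we also obtain a strengthening of Stewart's theorem \cite{St}, which is the case $\tau=0$ of the following.

\begin{corollary}
For every $\tau$ there is an $n_0$ with the following property. If $n\ge n_0$ and there are only finitely many incongruent optimal $n$-point sets, then each of them contains more than $\tau$ unit triangles.
\end{corollary}

\end{document}
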